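\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\hol}{hol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Non-displaceable entanglement spectra]{Jordan partitions and non-displaceable entanglement spectra}
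\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It has been conjectured that every unitary gate on $\C^d\otimes\C^d$ sends some maximally entangled state to a maximally entangled state. Floer theory proves this when $d$ is a prime power, and the relevant Floer cohomology vanishes otherwise. We solve, in all dimensions and for any number of parties, the problem of finding explicit entanglement spectra that no gate, and no Hamiltonian diffeomorphism, can displace. There is one for each characteristic $p\geq 0$. For $\C^m\otimes\C^n$ it is given by the Jordan type, in characteristic $p$, of the tensor product of Jordan blocks of sizes $m$ and $n$. The proof rests on a finiteness theorem for an action of the homology of a loop group and on the Euclidean algorithm. As an application, we prove the $k$-party analogue of the conjecture for every $d$ with fewer than $k$ distinct prime factors. The two-party conjecture itself remains open when $d$ is not a prime power.
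\end{abstract}

\maketitle

\section{Introduction}

Our aim is to locate non-displaceable fibres of the map which sends a pure state of a composite quantum system to its entanglement spectrum. We start by recalling where the question comes from.

The Clifford torus of complex projective space cannot be displaced from itself by a Hamiltonian diffeomorphism (\cite{BEP,Cho}). Hence every unitary matrix sends some vector with unimodular entries to another such vector (\cite{IW}). Pucha{\l}a, Rudnicki, Chabuda, Paraniak and \.Zyczkowski conjectured in \cite{PRCPZ} an analogue for entanglement: every unitary transformation of $\C^d\otimes\C^d$ should send some maximally entangled state to a maximally entangled state. These states form a Lagrangian submanifold $PU(d)\subset\C P^{d^2-1}$. Its Floer cohomology is non-zero in characteristic $p$ when $d$ is a power of $p$, by work of Iriyeh (\cite{Ir}) and of Evans and Lekili (\cite{EL}). Smith treated the projective Stiefel manifolds, which correspond to unequal dimensions (\cite{Sm}). For all other $d$, the Floer cohomology of $PU(d)$ vanishes over every field. We refer to \cite{Pre} for the present state of the conjecture.

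By a theorem of Entov and Polterovich (\cite{EP}), \emph{some} level set of the entanglement spectrum is non-displaceable in every dimension, but their argument does not say which. We will identify such level sets in general. Set
$$V_0=\C^{d_1}\otimes\cdots\otimes\C^{d_k}\otimes\C^n,\qquad D=\dim V_0,\qquad \Gamma=U(d_1)\times\cdots\times U(d_k),$$
with $k,n\geq1$. For $x\in\PP(V_0)$, let $\rho_i(x)$ be the reduced density matrix of $x$ on the factor $\C^{d_i}$. The map $(\rho_1,\ldots,\rho_k)$ is the momentum map of the action of $\Gamma$. When $k=1$, the eigenvalues of $\rho_1(x)$ are called the Schmidt coefficients of $x$.

\begin{definition}[Jordan partition, Jordan fibre]
Let $p$ be zero or a prime, and let $J_m$ be the unipotent Jordan block of size $m$ over a field of characteristic $p$. The \emph{Jordan partition} $\lambda_p(m,n)$ is the list of the sizes of the Jordan blocks of $J_m\otimes J_n$, completed by zeros to a list of length $m$. The \emph{Jordan fibre} is
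$$Y_p=\Big\{x\in\PP(V_0)\ \Big|\ \mathrm{Spec}\,\rho_i(x)=\tfrac1D\,\lambda_p(d_i,D/d_i)\ \text{ for all } i\Big\}.$$
\end{definition}

Our main result is the following.

\begin{theorem}[Non-displaceability of Jordan fibres]\label{main}
Let $p$ be zero or a prime, and let $\varphi$ be a Hamiltonian diffeomorphism of $\PP(V_0)$, for instance one induced by a unitary map.
\begin{enumerate}
\item[(i)] There exist $x\in Y_p$ and $g\in\Gamma$ such that $\varphi(x)=g.x$. In particular $\varphi(Y_p)\cap Y_p\neq\emptyset$.
\item[(ii)] If $Y'_p$ is the Jordan fibre of any other tensor decomposition of the Hermitian space $V_0$, with the same $p$, then $\varphi(Y_p)\cap Y_p'\neq\emptyset$.
\end{enumerate}
\end{theorem}

For two parties of dimension $d=p^a$, the Jordan fibre is $PU(d)$ and we recover the known case. In the first dimension where nothing comes from $PU(d)$, namely $\C^6\otimes\C^6$, the theorem provides five non-displaceable spectra. Up to the factor $1/36$, they are
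$$\begin{array}{lll}
p=2:\ (8,8,8,8,2,2), & p=3:\ (9,9,9,3,3,3), & p=5:\ (11,9,5,5,5,1),\\[2pt]
p=7:\ (7,7,7,7,7,1), & \multicolumn{2}{l}{p=0 \text{ or } p\geq11:\ (11,9,7,5,3,1).}
\end{array}$$
The value for $p=0$ is the one suggested by monotone Gelfand--Cetlin tori (compare \cite{NNU}). The flat spectrum $(6,\ldots,6)$ is not in the list, and \emph{we do not prove the conjecture of \cite{PRCPZ} when $d$ is not a prime power}. Nor do we claim that the Jordan fibres are the only non-displaceable fibres. We will show that $Y_p$ is the only one detected by the nonlinear Maslov index with coefficients in a field of characteristic $p$ (theorem \ref{index_thm}).

The proof has three steps:
\begin{enumerate}
\item[1.] describing $\lambda_p(m,n)$ by the Euclidean algorithm, which turns the condition $x\in Y_p$ into the vanishing of a momentum map on a larger vector space (section \ref{jordan});
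\item[2.] attaching to each Hamiltonian an index, defined by the homology of a sublevel set of its action functional (section \ref{index});
\item[3.] showing that the homology attached to the space of all connections on the circle is, in a suitable sense, finitely generated over the homology of a loop group (section \ref{finiteness}).
\end{enumerate}
These are combined in section \ref{existence}. Section \ref{application} contains the application to maximally entangled states.

Several of the tools have earlier sources. The index is a version of Givental's nonlinear Maslov index (\cite{Gi1}), set in the variational framework of \cite{FW}. That invariants of this kind depend on the coefficients was shown in \cite{KS}. Step 3 is a non-abelian counterpart of Givental's argument for toric manifolds (\cite{Gi2}). The action of the homology of the loop group is a linear model of that of \cite{Sa}, and we define it with the Borel--Moore formalism of \cite{BFN}. The idea that this action governs the zero level of a momentum map is due to Teleman (\cite{Te}) and is central to \cite{EL}. Encoding a spectrum by a chain of matrices is a standard device (see \cite{CBG}).

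Throughout, $\F$ is an algebraically closed field of characteristic $p$, and all (co)homology has coefficients in $\F$.

\section{The notion of Jordan partition}\label{jordan}

In this section, we show that Jordan partitions and the spectra of chains of matrices obey the same recursion. For other descriptions of Jordan partitions, see \cite{II,GPX}.

The polynomials $(x-1)^n$ and $x^m$ are coprime in $\F[x]$. Apply the Euclidean algorithm to them, make the remainders monic, and homogenize with a variable $h$. This gives homogeneous polynomials
$$P_0=(x-h)^n,\quad P_1=x^m,\quad P_2,\ \ldots,\ P_b,\quad P_{b+1}=1,$$
monic in $x$, of degrees $r_0=n$ and $r_1=m>r_2>\cdots>r_{b+1}=0$. Consecutive ones are coprime, and for $1\leq j\leq b$ we have
\begin{equation}\label{euclid}
P_{j-1}\equiv u_j\,h^{\tau_j}P_{j+1}\pmod{P_j},\qquad u_j\in\F^\times,\quad \tau_j=r_{j-1}-r_{j+1}\geq0.
\end{equation}
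Define lists $\lambda^{(j)}$ of length $r_j$ by descending induction. The list $\lambda^{(b+1)}$ is empty, and $\lambda^{(j)}$ is obtained by completing $\lambda^{(j+1)}$ with zeros and then adding $\tau_j$ to every entry. Thus $\lambda^{(1)}$ contains the number $m+n-r_j-r_{j+1}$ with multiplicity $r_j-r_{j+1}$, for $1\leq j\leq b$.

\begin{lemma}\label{recursion}
One has $\lambda^{(1)}=\lambda_p(m,n)$.
\end{lemma}

\begin{proof}
Let $A_j=\F[x,h]/(P_{j-1},P_j)$. We claim that, as an $\F[h]$-module, $A_j$ is the sum of the modules $\F[h]/(h^a)$ for $a$ in $\lambda^{(j)}$. This holds for $A_{b+1}=0$. The module $\F[x,h]/(P_j)$ is free of rank $r_j$, and multiplication by $P_{j+1}$ on it has cokernel $A_{j+1}$. By induction, the exponents in the Smith normal form of this map are the entries of $\lambda^{(j+1)}$, completed by zeros. By (\ref{euclid}), $A_j$ is the cokernel of $h^{\tau_j}$ times the same map. This proves the claim.

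Now $A_1=\F[x,y]/(x^m,y^n)$ with $h=x+y$. The automorphism $y\mapsto(1+x)y$ sends $h$ to $(1+x)(1+y)-1$, which acts as $J_m\otimes J_n-1$.
\end{proof}

\begin{lemma}\label{chain}
Let $X_j\in\Hom(\C^{r_j},\C^{r_{j-1}})$ for $1\leq j\leq b$, and let $X_{b+1}=0$. Assume that, for some $\kappa\in\R$,
\begin{equation}\label{level}
X_j^*X_j-X_{j+1}X_{j+1}^*=\kappa\,\tau_j\,\mathrm{Id}\qquad(1\leq j\leq b).
\end{equation}
Then $X_1^*X_1$ has spectrum $\kappa\lambda_p(m,n)$. If $\kappa=0$, all the $X_j$ vanish.
\end{lemma}

\begin{proof}
The spectrum of $X_{j+1}X_{j+1}^*$ is that of $X_{j+1}^*X_{j+1}$, completed by zeros. So $X_j^*X_j$ has spectrum $\kappa\lambda^{(j)}$, by descending induction.
\end{proof}

\section{An index for Hamiltonians}\label{index}

In this section, we set up the homology theory that we need and use it to define the index. Let $K$ be a compact torus and $R=H^*(BK)$. Let $V$ be a unitary $K$-module whose Euler class $e\in R$ is non-zero.

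\subsection{Homology of cylinders}

For a closed invariant subset $Z$ of a finite-dimensional unitary $K$-module $W$, we write $H^K(Z)=H_K^*(W,W\setminus Z)$. This is the equivariant Borel--Moore homology of $Z$, and we regard it as an ungraded $R$-module. We use the following standard facts (see \cite{Br}, and \cite{EG} for the passage to the equivariant theory).
\begin{itemize}
\item The module $H^K(Z)$ does not depend on the embedding. It is covariant for proper equivariant maps and invariant under proper equivariant homotopies.
\item There are cross products, and Mayer--Vietoris sequences for unions of two closed sets.
\item Pull-back to an equivariant complex vector bundle is an isomorphism. Through it, the inclusion of a subbundle acts as the Euler class of the quotient.
\item A proper equivariant surjection with convex fibres induces an isomorphism (Vietoris--Begle).
\end{itemize}
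Our parameter spaces $X$ will be direct limits of invariant subsets of finite-dimensional $K$-modules. We set $\cH(X)=\varinjlim H^K(B)$, where $B$ runs over the compact invariant subsets of $X$.

Let $\cV$ be the space of trigonometric polynomials $z=\sum z_s\zeta^s$, with $z_s\in V$ and $\zeta=e^{it}$. The symbol $\int$ denotes the mean over $t\in\R/2\pi\Z$, and $\|z\|^2=\int|z|^2$. We write $\cV_{\leq L}$, $\cV_{<-L}$, and so on, for the subspaces defined by these conditions on $s$. We write $W_L$ for the subspace defined by $|s|\leq L$.

\begin{definition}[Cylinders]
A \emph{cylinder} of level $L$ in $X\times\cV$ is a set $Z+\cV_{<-L}$, where the \emph{base} $Z$ is a closed invariant subset of $B\times W_L$ for some compact invariant $B\subset X$. The homology of the cylinder is $H^K(Z)$. For a subset $\cZ\subset X\times\cV$, we let $M(\cZ)$ be the direct limit of the homologies of the cylinders contained in $\cZ$.
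\end{definition}

A cylinder of level $L$ is also one of level $L+1$, with base $Z\times V\zeta^{-L-1}$. The two homologies are identified by pull-back, so $M(\cZ)$ is well defined. It is covariant in $\cZ$ and in $X$. When $X$ is a point, we have $M(\cV)=R[e^{-1}]$, the fundamental class of $\cV_{\leq s}$ being $e^{-s}$. Projection to $\cV$ therefore gives an $R$-linear map
$$\cl:M(\cZ)\longrightarrow R[e^{-1}].$$

\subsection{Truncation of the action functional}

Consider a function $H(t,z)$ on $(\R/2\pi\Z)\times V$ which is positively homogeneous of degree $2$ in $z$. Assume that its gradient in $z$ is continuous in $(t,z)$ and $C$-Lipschitz in $z$. Its action functional on $\cV$ is
$$\cA_H(z)=\fa(z)-\int H(t,z),\qquad \fa(z)=\int\langle-i\dot z,z\rangle=\sum_s s\,|z_s|^2 .$$
We say that $H$ is \emph{aperiodic} if $\dot z=\frac i2\nabla H(t,z)$ has no non-zero $2\pi$-periodic solution.

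We have $|H(t,w+v)-H(t,w)|\leq C|w||v|+C|v|^2$. Hence, for $L>C$ and $w\in W_L$, with $\delta_L=C^2/(4(L-C))$,
\begin{equation}\label{trunc}
\begin{aligned}
\cA_H(w+v)&\leq\cA_H(w)+\delta_L\|w\|^2-\|v\|^2 &&\text{if } v\in\cV_{<-L},\\
\cA_H(w+v)&\geq\cA_H(w)-\delta_L\|w\|^2+\|v\|^2 &&\text{if } v\in\cV_{>L}.
\end{aligned}
\end{equation}

\begin{lemma}\label{gap}
Let $(H^u)$ be a family of aperiodic functions as above, indexed by a compact metric space, with a common constant $C$ and with gradients continuous in $(u,t,z)$. Then there is $\delta>0$ such that, for all large $L$ and all $u$, the restriction of $\cA_{H^u}$ to the unit sphere of $W_L$ has no critical value in $[-\delta,\delta]$.
\end{lemma}

\begin{proof}
By homogeneity, a critical point $w$ with critical value $c$ satisfies
$$-i\dot w=\tfrac12\Pi_L\nabla H^u(t,w)+cw,$$
where $\Pi_L$ is the orthogonal projection onto $W_L$. Suppose there is a sequence of such points with $L\to\infty$ and $c\to0$. It is bounded in the Sobolev space $H^1$. Along a subsequence, the parameters $u$ converge and the loops $w$ converge uniformly. The limit is a periodic solution of norm $1$, which is impossible.
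\end{proof}

\subsection{The index}

We now take $V=V_0$, with $K=S^1$ acting by scalars. Then $R=\F[h]$ and $e=h^D$. A smooth function $H$ on $(\R/2\pi\Z)\times\PP(V_0)$ is identified with the homogeneous function $|z|^2H(t,[z])$. The flow of $\frac i2\nabla H$ commutes with $\C^\times$, preserves $|z|$ and the form $\mathrm{Im}\langle dz,z\rangle$, and lifts the Hamiltonian flow on $\PP(V_0)$.

\begin{definition}[The index]
We let $\ind_p(H)$ be the supremum of the integers $l$ such that $h^{-l}$ belongs to $\cl\big(M(\{\cA_H\leq0\})\big)$.
\end{definition}

To compute with it, regard $\cA_H$ as a function on $\PP(W_L)$ by restriction to the unit sphere. For an open set $O\subset\PP(W_L)$, let $\iota(O)$ be the least $a\geq0$ such that $h^a$ vanishes on $O$. For $L>C$, the largest cylinder of level $L$ in $\{\cA_H\leq0\}$ has a closed cone as its base. The complement of this cone defines an open set $O_L\subset\PP(W_L)$. By the exact sequence of a pair and by (\ref{trunc}),
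\begin{equation}\label{formula}
\ind_p(H)=\lim_{L\to\infty}\big(DL-\iota(O_L)\big),\qquad \{\cA_H>0\}\subset O_L\subset\{\cA_H>-\delta_L\},
\end{equation}
and the sequence in the limit is non-decreasing.

\begin{proposition}[Properties of the index]\label{properties}\ 
\begin{enumerate}
\item[(i)] The index is finite and non-decreasing in $H$. For $s\in\Z$, one has $\ind_p(H+s)=\ind_p(H)+Ds$.
\item[(ii)] The index is constant along smooth paths of aperiodic Hamiltonians.
\item[(iii)] If $H$ does not depend on $t$, then $\ind_p(H)+\ind_p(-H)\geq-3D$.
\item[(iv)] For every $H$, there is $c\in[0,1]$ such that $H+c$ is aperiodic.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Monotonicity is clear. We have $\cA_{H+s}(\zeta^sz)=\cA_H(z)$, and multiplication by $\zeta^s$ acts on $M(\cV)$ as $e^{-s}$. This gives the shift formula. For $H=0$, the set $O_L$ retracts onto a projective space of dimension $DL-1$, so $\ind_p(0)=0$. Finiteness follows.

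(ii) Take $\delta$ as in lemma \ref{gap}, and take $L$ large with $\delta_L\leq\delta$. The gradient flow on $\PP(W_L)$ carries $\{\cA_{H^u}>-\delta\}$ into $\{\cA_{H^u}>\delta\}$. So all open sets lying between these two have the same $\iota$. This applies to the set $O_L$ of $H^u$, and to $\{\cA_{H^{u'}}>0\}$ for $u'$ close to $u$. Hence $\iota(O_L)$ is locally constant in $u$.

(iii) Take $L$ large. By (\ref{formula}), $\ind_p(H)\geq DL-\iota(O)$ with $O=\{\cA_H>-1\}$. The substitution $t\mapsto-t$ changes $\cA_{2-H}$ into $-\cA_H-2$. So $\ind_p(2-H)\geq DL-\iota(O')$ with $O'=\{\cA_H<-1\}$. An open set on which $h^a\neq0$ carries the generator of $H_{2a}(\PP(W_L))$. As $O$ and $O'$ are disjoint, the classes they carry have zero intersection product. This forces $\iota(O)+\iota(O')\leq\dim W_L=D(2L+1)$. Now use (i).

(iv) Let $\Phi$ be the time-$2\pi$ map. Consider $\arg\langle\Phi(z),z\rangle$ on the open subset of the unit sphere where it is defined. At a point where $\Phi(z)=\omega z$, its value is $\arg\omega$ and its differential is
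$$v\longmapsto\mathrm{Im}\langle d\Phi(v),\Phi(z)\rangle+\mathrm{Im}\langle z,v\rangle=0.$$
By Sard's theorem, such numbers $\omega$ form a set of measure zero in the circle. Since the time-$2\pi$ map of $H+c$ is $e^{2\pi ic}\Phi$, almost every $c$ works.
\end{proof}

\section{A finiteness theorem for connections}\label{finiteness}

In this section, we return to a general pair $(K,V)$ and prove the result on which the paper rests (theorem \ref{finite_thm}). Let $G$ be a finite product of groups $U(E)$, where each $E$ is a unitary $K$-module. Thus $K$ acts on $G$ by conjugation. Let $\pi:G\to U(V)$ be a $K$-equivariant representation. We denote by $\fm$ the space of tuples of Hermitian endomorphisms of the spaces $E$, and we also write $\pi$ for the induced action of $\fm$ on $V$.

\subsection{The loop group}

Let $\Omega$ be the group of loops $\gamma:S^1\to G$ which are Laurent polynomials in $\zeta$ and satisfy $\gamma(1)=1$. Its homology $\cR=\cH(\Omega)$ is an $R$-algebra for the Pontryagin product. It is graded by the winding number $l$ of $\det\pi(\gamma)$, and we write $\cR=\bigoplus_l\cR^l$. For a line $\Lambda\subset E$ with orthogonal projection $\Pi_\Lambda$, set
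$$\gamma^\pm_\Lambda=1+(\zeta^{\pm1}-1)\Pi_\Lambda .$$
This defines equivariant maps $\gamma^\pm:\PP(E)\to\Omega$. We use two classical facts.
\begin{itemize}
\item The inclusion of $\Omega$ in the space of continuous based loops is a weak homotopy equivalence (\cite[\S8.6]{PS}). It is even an equivariant one, because the fixed points in $G$ of a subgroup of $K$ again form a product of unitary groups.
\item Let $S_l$ be the set of based loops in $U(E)$ which are polynomial in $\zeta$ and have determinant $\zeta^l$. It is a projective variety paved by affine cells which are invariant under a maximal torus. The map $\PP(E)^l\to S_l$ given by products of loops $\gamma^+_\Lambda$ is onto in homology (\cite{Mi}).
\end{itemize}

\begin{lemma}\label{ring}
The $R$-algebra $\cR$ is commutative. It is generated by the images of the modules $H^K(\PP(E))$ under the maps $\gamma^\pm$. In particular, it is Noetherian.
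\end{lemma}

\begin{proof}
The group $\Omega$ is the increasing union of the compact sets $\Omega_s$, where $\Omega_s$ is the product over $E$ of the sets $\zeta^{-s}(S_0\cup\cdots\cup S_{2s\dim E})$. Because of the paving, $H^K(\Omega_s)$ is free over $R$, lies in even degrees, and satisfies the K\"unneth formula. By the graded Nakayama lemma, $H^K(\PP(E)^l)\to H^K(S_l)$ is onto. The loop $\zeta^{-1}\mathrm{Id}_E$ is a product of loops $\gamma^-_\Lambda$ with $\Lambda$ fixed by $K$. This proves the statement on generators. Finally, the usual homotopy between $\gamma\gamma'$ and $\gamma'\gamma$, through continuous based loops, is equivariant. This gives commutativity.
\end{proof}

\subsection{Gauge transformations}

Let $\cP$ be the space of trigonometric polynomials $A$ with values in $\fm$. For $z\in\cV$, set
$$Q_A(z)=\fa(z)-\int\langle\pi(A)z,z\rangle .$$
The holonomy $\hol(A)$ is the value at $2\pi$ of the solution of $\dot g=iAg$, $g(0)=1$. The group $\Omega$ acts on $\cP\times\cV$ by
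$$\gamma.(A,z)=(\gamma A\gamma^{-1}-i\dot\gamma\gamma^{-1},\ \pi(\gamma)z).$$
This action preserves $Q_A(z)$, $\|z\|$ and $\hol(A)$. It adds the winding number of $\det\pi(\gamma)$ to $\int\tr\pi(A)$.

If $\cZ\subset\cP\times\cV$ is $\Omega$-invariant, then $M(\cZ)$ is an $\cR$-module, in the following way. Take a cylinder in $\cZ$ of level $L$ and base $Z$. Let $L'$ bound the degrees of the loops $\pi(\gamma)^{\pm1}$ for $\gamma\in\Omega_s$. The triples $(\gamma,A,\pi(\gamma)z)$, with $\gamma\in\Omega_s$ and $(A,z)$ in the given cylinder, form a cylinder of level $L+L'$. Its base is a complex vector bundle over $\Omega_s\times Z$, with fibre $\pi(\gamma)\cV_{<-L}/\cV_{<-L-L'}$. We take the cross product, pull back to this bundle, and push forward along $(\gamma,A)\mapsto\gamma.A$.

By functoriality of these three operations, the action is associative and commutes with inclusions and with Mayer--Vietoris boundary maps. The same construction makes $M(\cV)=R[e^{-1}]$ an $\cR$-module, and $\cl$ is $\cR$-linear. An $R$-linear endomorphism of $R[e^{-1}]$ is a multiplication, so this last action is given by a homomorphism of $R$-algebras
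$$\Theta:\cR\longrightarrow R[e^{-1}].$$

Let $G_0$ be the kernel of $\det\circ\,\pi$. For a $K$-invariant open subset $O\subset G_0$ and $c\in\R$, we set $\cP(O)=\hol^{-1}(O)$ and
$$M_c(O)=M\big(\{(A,z)\in\cP(O)\times\cV\ |\ Q_A(z)\leq c\|z\|^2\}\big).$$
The space $\cP(G_0)$ is the disjoint union of the affine subspaces $\int\tr\pi(A)=l$, for $l\in\Z$. Accordingly, $M_c(G_0)=\bigoplus_lM_c^l$ is a graded $\cR$-module.

\subsection{The local computation}

\begin{lemma}\label{thom}
Assume that $e^{-2\pi ic}$ is not an eigenvalue of $\pi(g)$ for any $g\in O$. Then $M_c(O)\simeq\cH(\cP(O))$ as $\cR$-modules.
\end{lemma}

\begin{proof}
Write $Q=Q_A-c\|\cdot\|^2$, and let $B\to\cP(O)$ be a compact equivariant family. Call a cylinder $\cN\subset B\times\cV$ a \emph{negative bundle} if its base is a complex vector bundle over $B$ and each fibre of $\cN$ is maximal among the subspaces of $\cV$ on which $Q\leq0$.

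We first show that negative bundles exist. By assumption, lemma \ref{gap} applies to the functions $\langle(\pi(A)+c)z,z\rangle$. So for large $L$, the Hermitian form $Q|_{W_L}$ has no eigenvalue in $[-\delta,\delta]$, and $\delta_L<\delta$. Let $W_L=N^-\oplus N^+$ be its decomposition into negative and positive eigenbundles. By (\ref{trunc}), $Q$ is negative definite on $N^-\oplus\cV_{<-L}$ and positive definite on the complement $N^+\oplus\cV_{>L}$. So $N^-\oplus\cV_{<-L}$ is a negative bundle.

Next, let $\cN$ be any negative bundle and let $L$ be large. Set
$$q(w)=\sup\{Q(w+v)\ |\ v\in\cV_{<-L}\},\qquad w\in W_L .$$
This is $Q(w)$ plus the squared norm of the functional $Q(\cdot,w)$ on $\cV_{<-L}$, taken with respect to the positive definite form $-Q$. It is therefore a Hermitian form, continuous in $A$. By (\ref{trunc}) it lies between $Q$ and $Q+\delta_L\|\cdot\|^2$, so it is non-degenerate.

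The cone $\{q\leq0\}\subset B\times W_L$ is the base of the largest cylinder of level $L$ in $\{Q\leq0\}$. Split $W_L=W^-\oplus W^+$ according to the signs of the eigenvalues of $q$. Scaling the second component retracts the cone properly onto $W^-$. The base of $\cN$ consists of maximal subspaces of the cone, so it is the graph of a bundle map $W^-\to W^+$. Hence pull-back to $\cN$, followed by inclusion, is an isomorphism
$$H^K(B)\longrightarrow H^K(\{q\leq0\}),$$
and this isomorphism does not depend on $\cN$.

These isomorphisms are compatible with increasing $L$, and they are natural in $B$. In the limit they give $\cH(\cP(O))\simeq M_c(O)$. Lastly, if $\cN$ is a negative bundle over $B$, then the spaces $\pi(\gamma)\cN_A$ form a negative bundle for the family $\Omega_s\times B\to\cP(O)$. So the isomorphism is $\cR$-linear.
\end{proof}

For $\omega\in S^1$, let $O_\omega$ be the set of $g\in G_0$ such that $\omega$ is an eigenvalue neither of $\pi(g)$ nor of any component of $g$. It is of the form $\{f>0\}$, where $f\geq0$ is a $K$-invariant real polynomial function on $G_0$. Finite unions and intersections of sets of this form are again of this form.

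\begin{lemma}\label{local}
If $O\subset O_\omega$ is of the above form, then $\cH(\cP(O))$ is a finitely generated $\cR$-module.
\end{lemma}

\begin{proof}
A branch of the logarithm gives a continuous equivariant map $\xi:O\to\fm$ with $\exp(2\pi i\xi(g))=g$. Regard $\xi(g)$ as a constant element of $\cP$, and consider
$$\Omega\times O\longrightarrow\cP(O),\qquad(\gamma,g)\longmapsto\gamma.\xi(g).$$
If $\Omega$ and $\cP$ are replaced by the spaces of $C^1$ loops and of continuous connections, this map becomes a homeomorphism, by Floquet's theorem. Both replacements are equivariant weak equivalences. For $\Omega$ this was recalled above. For $\cP(O)$ it follows from approximation by Fej\'er means, which are equivariant and preserve $\int\tr\pi(A)$.

Both sides are exhausted by finite $K$-complexes, so $\cH(\cP(O))\simeq\cR\otimes_R\cH(O)$. Since $f$ has finitely many critical values, $O$ retracts equivariantly onto a compact manifold with boundary $\{f\geq\eta\}$. Thus $\cH(O)$ is finitely generated over $R$.
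\end{proof}

\subsection{The finiteness theorem}

\begin{theorem}[Finiteness]\label{finite_thm}
For every $c\in\R$, there are finitely many integers $l_a$ and elements $y_a\in R[e^{-1}]$ such that
$$\cl(M_c^0)\subset\sum_a\Theta(\cR^{l_a})\,y_a .$$
\end{theorem}

\begin{proof}
Say that $O$ is \emph{tame} if there is $s\geq0$ such that, for every $c$, the image of $M_c(O)\to M_{c+s}(O)$ is finitely generated over $\cR$. Recall that $\cR$ is Noetherian. The sets of lemma \ref{local} are tame with $s=1$, because the map factors through a level $c'$ with $e^{-2\pi ic'}=\omega$, where lemma \ref{thom} applies.

Suppose that $O$, $O'$ and $O\cap O'$ are tame, with a common $s$. Every cylinder over $\cP(O\cup O')$ is the union of a cylinder over $\cP(O)$ and one over $\cP(O')$. So there are exact sequences of $\cR$-modules, natural in $c$,
$$M_c(O)\oplus M_c(O')\longrightarrow M_c(O\cup O')\stackrel{\partial}{\longrightarrow}M_c(O\cap O').$$
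Let $I$ be the image of $M_c(O\cup O')$ in $M_{c+s}(O\cup O')$. The module $\partial I$ is finitely generated, since $O\cap O'$ is tame. The module $I\cap\ker\partial$ lies in the image of $M_{c+s}(O)\oplus M_{c+s}(O')$, so its image at level $c+2s$ is finitely generated. Hence the image of $I$ at level $c+2s$ is finitely generated, and $O\cup O'$ is tame.

Finitely many sets $O_\omega$ cover $G_0$. Adding them one at a time, we conclude that $G_0$ is tame. Choose homogeneous generators of the image of $M_c(G_0)$ in $M_{c+s}(G_0)$. Let $-l_a$ be their degrees and $y_a$ their images under $\cl$. These have the required property.
\end{proof}

\section{Existence of states with preserved spectrum}\label{existence}

In this section, we apply theorem \ref{finite_thm} to a representation built from the Euclidean algorithm, and we deduce theorem \ref{main}.

\subsection{The auxiliary representation}

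For each $i\leq k$, carry out the construction of section \ref{jordan} for the pair $(d_i,D/d_i)$, and mark the resulting objects with a superscript $i$. Set $E^i_j=\C^{r^i_j}$ for $j\geq1$. Using the standard bases, identify $V_0$ with $\Hom(E^1_1\otimes\cdots\otimes E^k_1,\C^n)$. This only changes the action of $\Gamma$ by an automorphism.

For each $i$, we then have $V_0=\Hom(E^i_1,E^i_0)$ for a space $E^i_0$ of dimension $D/d_i$. If $X^i_1$ is the matrix representing a non-zero $z_0\in V_0$ in this way, then $\rho_i([z_0])$ has the same spectrum as $X^{i*}_1X^i_1/|z_0|^2$. We set
$$V=V_0\oplus V',\qquad V'=\bigoplus_i\bigoplus_{j\geq2}\Hom(E^i_j,E^i_{j-1}),\qquad G=\prod_i\prod_{j\geq1}U(E^i_j),$$
with the natural representation $\pi$. The components of $z\in V$ in $V'$ are denoted by $X^i_j$, for $j\geq2$.

Let $K$ be the product of $S^1$ and of the diagonal tori of the groups $U(E^i_j)$ with $j\geq2$. The circle acts by scalars on $V_0$ and trivially on $V'$, and we denote its weight by $h\in R$. The tori act through $\pi$. Thus $K$ acts trivially on $E^i_1$ and with weight $h$ on $E^i_0$.

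For a $K$-module $E$ with weights $\alpha_a$, write $c_E(x)=\prod_a(x-\alpha_a)$. Since $\F$ is algebraically closed, there is a graded homomorphism $\eps:R\to\F[h]$ such that
$$\eps(h)=h,\qquad\eps\big(c_{E^i_j}\big)=P^i_j\quad\text{for all }i,j.$$
Up to sign, $\eps(e)$ is the product of $h^D$ and of resultants of consecutive polynomials $P^i_j$, so it is non-zero. Therefore $\eps$ extends to a homomorphism $R[e^{-1}]\to\F[h,h^{-1}]$.

\begin{lemma}\label{integral}
For every $l\in\Z$, one has $\eps\,\Theta(\cR^l)\subset h^{-l}\,\F[h]$.
\end{lemma}

\begin{proof}
It suffices to check this on the generators of lemma \ref{ring}. Fix $E=E^i_j$, and write $F=E^i_{j-1}$, $F'=E^i_{j+1}$ and $\tau=\tau^i_j$. The loop $\pi(\gamma^+_\Lambda)$ acts as $\zeta$ on $\Hom(F',\Lambda)$, as $\zeta^{-1}$ on $\Hom(\Lambda,F)$, and trivially on the orthogonal complement of these subspaces of $V$. Its determinant has winding number $-\tau$.

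We have $H_K^*(\PP(E))=R[x]/(c_E)$, where $x=c_1(\Lambda)$. The Euler classes of the subbundles $\Hom(F',\Lambda)$ and $\Hom(\Lambda,F)$ of $V$ are $c_{F'}(x)$ and $\pm c_F(x)$, and both divide $e$. The quotient of $\cV_{\leq1}$ by $\pi(\gamma^+_\Lambda)\cV_{\leq0}$ is $\big(V/\Hom(F',\Lambda)\big)\oplus\Hom(\Lambda,F)$. Hence, for $\alpha\in H^K(\PP(E))$,
$$\Theta(\gamma^+_*\alpha)=\pm\big\langle c_F(x)/c_{F'}(x),\,\alpha\big\rangle ,$$
where $\langle\cdot,\alpha\rangle$ is the $R$-linear pairing $R[x]/(c_E)\to R$, with $e$ inverted. In the same way,
$$\Theta(\gamma^-_*\alpha)=\pm\big\langle c_{F'}(x)/c_F(x),\,\alpha\big\rangle .$$
By (\ref{euclid}), applying $\eps$ turns $c_F/c_{F'}$ into the scalar $u^i_jh^{\tau}$. The two expressions are therefore sent into $h^\tau\F[h]$ and $h^{-\tau}\F[h]$ respectively.
\end{proof}

Let $\fm_0\subset\fm$ be the kernel of $\tr\circ\,\pi$, endowed with the trace inner product. Define $\nu:V\to\fm_0$ by $(\nu(z)\,|\,A)=\langle\pi(A)z,z\rangle$ for $A\in\fm_0$.

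\begin{lemma}\label{zero}
If $z=(z_0,z')$ is non-zero and $\nu(z)=0$, then $z_0\neq0$ and $[z_0]\in Y_p$.
\end{lemma}

\begin{proof}
For $A=(A^i_j)\in\fm$, we have
$$\langle\pi(A)z,z\rangle=-\sum_{i,j}\tr A^i_j\big(X^{i*}_jX^i_j-X^i_{j+1}X^{i*}_{j+1}\big),\qquad\tr\pi(A)=-\sum_{i,j}\tau^i_j\tr A^i_j .$$
The condition $\nu(z)=0$ says that the first linear form is a multiple of the second. So (\ref{level}) holds for every $i$, with a common $\kappa$. By lemma \ref{chain}, we have $\kappa\neq0$ and $X^{i*}_1X^i_1$ has spectrum $\kappa\lambda_p(d_i,D/d_i)$. Taking traces gives $|z_0|^2=\kappa D$.
\end{proof}

\subsection{The index is carried by the Jordan fibre}

\begin{theorem}[Computation of the index]\label{index_thm}
The set $Y_p$ is non-empty. There is a constant $C_0$, independent of $H$, such that
$$\ind_p(H)\leq D\max_{t,\ x\in Y_p}H(t,x)+C_0$$
for every Hamiltonian $H$ on $\PP(V_0)$. If $H$ does not depend on $t$, one also has $\ind_p(H)\geq D\min_{Y_p}H-C_0$.
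\end{theorem}

\begin{proof}
By (i) and (iii) of proposition \ref{properties}, all the assertions follow once we bound $\ind_p(H)$ from above, uniformly over the Hamiltonians with $H\leq0$ on $Y_p$. Let $H$ be one of these, and set $l=\ind_p(H)$. By lemma \ref{zero}, we have $H(t,z_0)\leq0$ wherever $\nu(z)=0$. By compactness and homogeneity, there is $T>0$ such that
$$H(t,z_0)\leq|z|^2+T|\nu(z)|\qquad\text{for all }t\text{ and all }z\in V.$$

Choose a cylinder in $\{\cA_H\leq0\}$ which carries a class with image $h^{-l}$. Take its product with the space of $V'$-valued trigonometric polynomials having only modes $s\leq0$. We get a $K$-invariant cylinder in $\cV$, which carries a class with image $h^{-l}\in R[e^{-1}]$. Present it with base $Z\subset W_L$. We choose $L$ so large that (\ref{trunc}) holds with $\delta_L\leq1$ for all the forms $Q_A$ with $\sup_t|A(t)|\leq T$. Since $\fa\leq0$ on the added factor,
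$$\fa(w)\leq\|w\|^2+T\int|\nu(w)|\qquad\text{for all }w\in Z.$$

Let $B_s\subset\cP$ be the set of trigonometric polynomials of degree at most $s$ with values in the ball of radius $T$ of $\fm_0$. It is compact, convex and invariant. By Fej\'er's theorem, $\max_{A\in B_s}\int(\nu(w)\,|\,A)$ increases to $T\int|\nu(w)|$ as $s\to\infty$. By Dini's theorem, the convergence is uniform on the unit sphere of $W_L$. So for large $s$, the projection
$$Z'=\{(A,w)\in B_s\times Z\ |\ Q_A(w)\leq2\|w\|^2\}\longrightarrow Z$$
is onto. It is proper, and its fibres are convex because $Q_A$ is affine in $A$. Our class therefore lifts to $H^K(Z')$.

By (\ref{trunc}), we have $Q_A(z)\leq3\|z\|^2$ on the cylinder with base $Z'$. Moreover $\int\tr\pi(A)=0$ on $B_s$. Hence $h^{-l}\in\cl(M_3^0)$. Theorem \ref{finite_thm} and lemma \ref{integral} now give
$$h^{-l}\in\sum_a h^{-l_a}\,\eps(y_a)\,\F[h].$$
The sum is finite and does not depend on $H$, so $l$ is bounded above.
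\end{proof}

In particular, if $F$ is a smooth function on $\PP(V_0)$ which depends only on the spectra of the $\rho_i$, then $\ind_p(TF)/DT$ tends to the value of $F$ on $Y_p$ as $T\to\infty$.

\subsection{Proof of theorem \ref{main}}

(i) Suppose that $\varphi(x)\notin\Gamma.x$ for all $x\in Y_p$. For $a\leq d_i$, let $t_{i,a}$ be the value of $\tr\rho_i^a$ on $Y_p$, and set
$$\sigma=\sum_{i,a}(\tr\rho_i^a-t_{i,a})^2 .$$
This smooth $\Gamma$-invariant function vanishes exactly on $Y_p$. By compactness, there is $\eta>0$ such that $\varphi(x)\notin\Gamma.x$ whenever $\sigma(x)\leq\eta$. Let $F$ be a smooth function of $\sigma$ which equals $1$ on $Y_p$ and vanishes where $\sigma\geq\eta$. Since $F$ factors through the momentum map of $\Gamma$, its flow moves each point within its $\Gamma$-orbit.

Write $\varphi$ as the time-$2\pi$ map of a Hamiltonian $H$ supported in $\pi<t<2\pi$. Choose $c\in[0,1]$ such that $H+c$ is aperiodic. Let $\beta(t)$ be a smooth function with mean $1$, supported in $0<t<\pi$. For a positive integer $T$ and $u\in[0,1]$, set
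$$H^u=H+\beta(t)\,(T+c-uTF).$$
Each $H^u$ is aperiodic. Indeed, an orbit starting above $\{\sigma\leq\eta\}$ first moves within a $\Gamma$-orbit and is then taken off that orbit by $\varphi$. An orbit starting above $\{\sigma>\eta\}$ has the same endpoint as under $H+c$.

The Hamiltonians $H+((1-u)\beta(t)+u)(T+c)$ are aperiodic as well, since they have the same time-$2\pi$ map as $H+c$. By proposition \ref{properties},
$$\ind_p(H^1)=\ind_p(H^0)=\ind_p(H+c)+DT .$$
On $Y_p$, however, $H^1$ equals $H+c\beta(t)$, which does not depend on $T$. For large $T$ this contradicts theorem \ref{index_thm}.

(ii) Suppose that $\varphi(Y_p)$ and $Y_p'$ are disjoint. Choose a smooth function $F$ equal to $1$ on the first set and to $0$ on the second. Given $T>0$, choose $c\in[0,1]$ such that $TF+c$ is aperiodic. Let $(\varphi_u)$ be a Hamiltonian isotopy from the identity to $\varphi$. The flows on $V_0$ of the functions $(TF+c)\circ\varphi_u$ are conjugate to each other, so these functions are all aperiodic and have the same index. Theorem \ref{index_thm}, applied to $Y'_p$ at $u=0$, bounds this index independently of $T$. Applied to $Y_p$ at $u=1$, it shows that the index is at least $DT-C_0$. For large $T$ this is a contradiction. \qed

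\section{Application: mutually entangled states}\label{application}

In this section, we return to the question of \cite{PRCPZ}. A state is called \emph{locally maximally entangled} if each $\rho_i$ is a scalar matrix. For two parties of equal dimension, this means that it is maximally entangled.

\begin{theorem}[Maximal and almost maximal entanglement]\label{applic}
Let $\varphi$ be a unitary gate, or any Hamiltonian diffeomorphism, of the projective space under consideration.
\begin{enumerate}
\item[(i)] Let $q$ be the largest prime power dividing $d\geq2$, and assume that $q^{k-1}\geq d$. This holds whenever $d$ has fewer than $k$ distinct prime factors. Then there is a locally maximally entangled state $x\in\PP((\C^d)^{\otimes k})$ such that $\varphi(x)\in U(d)^k.x$.
\item[(ii)] Let $q$ be a power of a prime $p$, with $q\geq d\geq2$. Then there are $x\in\PP(\C^d\otimes\C^d)$ and $g\in U(d)$ such that $\varphi(x)=(g\otimes1).x$, and such that the Schmidt coefficients of $x$ are $\lambda_p(d,d)/d^2$. They are all at most $q/d^2$. If $q=d+1$, they are $(d+1,\ldots,d+1,1)/d^2$.
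\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $q$ be a power of the prime $p$. In characteristic $p$, the polynomial $(x-1)^{d^{k-1}}$ is a polynomial in $x^{q^{k-1}}$, so it is congruent to a constant modulo $x^d$. Thus $r_2=0$, and all the entries of $\lambda_p(d,d^{k-1})$ are equal by lemma \ref{recursion}. Apply theorem \ref{main} with $n=1$.

(ii) Apply theorem \ref{main} with $k=1$ and $d_1=n=d$. Since $(J_d\otimes J_d)^q=1$, no Jordan block has size greater than $q$. If $q=d+1$, then $(x-1)^d=1+x+\cdots+x^d$ in $\F[x]$. The degrees in the Euclidean algorithm are then $d,d,d-1,0$, and lemma \ref{recursion} gives the stated spectrum.
\end{proof}

For example, (i) applies to three parties of any dimension $d<30$. In (ii) one can take $q=d+O(d^{0.525})$ by \cite{BHP}, so the entanglement entropy of $x$ and $\varphi(x)$ is $\log d-O(d^{-0.475})$. For unitary gates, an entropy estimate of this kind can also be obtained from the prime power case by enlarging the matrices, but that argument does not determine the spectrum.

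\begin{remark}
By lemma \ref{recursion}, the entries of $\lambda_p(d,d)$ are all equal exactly when $\binom dj=0$ in $\F$ for $0<j<d$. For $d\geq2$ this means that $d$ is a power of $p$. For the remaining values of $d$, theorem \ref{index_thm} shows that the index is carried, in every characteristic, by a fibre disjoint from $PU(d)$. The two-party conjecture in these dimensions therefore cannot be reached by the index used here.
\end{remark}

\end{document}
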